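\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amssymb}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\OF{{\mathcal O}}
\def\KK{{\mathfrak K}}
\def\XX{{\mathcal X}}
\def\PP{{\mathcal P}}
\def\X{{\bf X}}
\def\vv{{\bf v}}
\def\one{{\bf 1}}
\def\ma{{\rm a}}
\def\mn{{\rm n}}
\def\eps{\varepsilon}
\def\gam{\gamma}
\def\GL{{\rm GL}}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{Test vectors for trilinear forms : three supercuspidal representations in any residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $p$ is an arbitrary prime, $F/\Q_p$ is a finite extension and $G=\GL_2(F)$. We write $\OF$ for the integers of $F$, $\pi$ for a uniformizer and $q$ for the order of the residue field. We are given three irreducible admissible representations $V_1,V_2,V_3$ of $G$, of infinite dimension, with conductors $n_i$, new vectors $v_i$, and central characters satisfying $\omega_1\omega_2\omega_3=1$.

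\begin{theo} (Prasad \cite{P,P2})
The space ${\rm Hom}_G(V_1\otimes V_2\otimes V_3,\C)$ is a line if the root number of the triple product is $1$, and is zero otherwise.
\end{theo}

We always assume that this root number is $1$, and we fix a generator $\ell$ of the line. A {\it test vector} is a pure tensor on which $\ell$ is not zero. A {\it twist} is a triple $\chi=(\chi_1,\chi_2,\chi_3)$ of characters of $F^\times$ with product $1$. Replacing each $V_i$ by $V_i\otimes\chi_i$ changes the new vectors, but changes neither the tensor product nor $\ell$. A representation is {\it minimal} if its conductor cannot be lowered by twisting. Put
$$\ma(u)=\begin{pmatrix}u&0\\0&1\end{pmatrix},\qquad \mn(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad \gam=\ma(\pi^{-1}).$$

After the first results of Prasad \cite{P} and Gross and Prasad \cite{GP}, Dimitrov and Nyssen treated in \cite{DN1} the case of two principal series: they twist the triple, and then translate the new vectors. They later extended this as follows.

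\begin{theo}\label{DN} (Dimitrov and Nyssen \cite[Theorem 4]{DN2})
Suppose that the $V_i$ are not all supercuspidal. If two of them are supercuspidal of equal conductor, suppose that the third is a ramified principal series. Suppose also either that the non-supercuspidal $V_i$ are minimal, or that no $V_i$ is supercuspidal and no twist lowers $n_1+n_2+n_3$. If $n_1\geq n_2,n_3$, then $v_1\otimes v_2\otimes\gam^{n_1-n_3}v_3$ is a test vector.
\end{theo}

The case of three supercuspidal representations is left as an open question in \cite[\S1.3]{DN2}. It is the subject of this paper. We first dispose of the remaining triples for which a power of $\gam$ suffices.

Fix a character $\psi$ of $F$ which is trivial on $\pi\OF$ but not on $\OF$, and write $\eps(V)=\eps(V,\frac12,\psi)$. When $V_1$ and $V_2$ are minimal supercuspidal and $n_1=n_2\geq n_3$, put
$$m=\frac{n_1-n_3}{2},\qquad e(\nu)=\frac{\eps(V_1\otimes\nu)\,\eps(V_2\otimes\nu^{-1})}{\eps(V_1)\,\eps(V_2)},$$
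and let $j_0$ be the largest integer $j\leq n_1/2$ such that $e(\nu)=1$ whenever $\cond\nu\leq j$.

\begin{theo}\label{simple}
Suppose that $V_1$ and $V_2$ are supercuspidal. Then $v_1\otimes v_2\otimes\gam^jv_3$ is a test vector in each of the following cases.
\begin{itemize}
\item[(i)] $V_3$ is supercuspidal, $n_1>\max(n_2,n_3)$ and $j=n_1-n_3$.
\item[(ii)] $V_3$ is supercuspidal, the $V_i$ are minimal, $n_1=n_2\geq n_3$ and $j=j_0<m$.
\item[(iii)] $V_3$ is unramified or an unramified twist of the Steinberg representation, $V_1$ and $V_2$ are minimal, $n_1=n_2$ and $j=\min(j_0,\lfloor m\rfloor)$.
\end{itemize}
\end{theo}

Up to twist and permutation, Theorems \ref{DN} and \ref{simple} cover all triples (see \S\ref{cas-simple}) except those for which
\begin{equation}\label{hyp}
\text{the $V_i$ are minimal supercuspidal,}\qquad n_1=n_2\geq n_3\qquad\text{and}\qquad j_0\geq m.
\end{equation}
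We will see that $m$ is then an integer. Here the test vector depends on the inducing data, in the following way.

Suppose that $n_3\geq3$. Let $\lambda$ be $1$ or $q^{1/2}$ according as $n_3$ is even or odd, and put
\begin{equation}\label{norme}
\left\|\begin{pmatrix}a&b\\c&d\end{pmatrix}\right\|=\max\bigl(|a|,|d|,|b|/\lambda,\lambda|c|\bigr),\qquad R_i=q^{n_i/2-1},\qquad h_i=R_i^{-1/2}.
\end{equation}
Let $\KK$ be the group of $g\in G$ which preserve this norm under conjugation. The simple characters $\theta_{i,X}$ of $V_i$ are indexed by a set $\XX_i$ of matrices $X$ of norm $R_i$ (see \S\ref{types}). A {\it triangle} is a triple
$$\X=(X_1,X_2,X_3),\qquad X_i=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}\in\XX_i,\qquad X_1+X_2+X_3=0.$$
Its {\it angle} is $\alpha=\|[X_1,X_3]\|/(R_1R_3)$. We write $\alpha=q^{-k}$, with $k\in\frac12\Z_{\geq0}\cup\{\infty\}$. Put
$$\mu(s)=\prod_{i=1}^3\theta_{i,X_i}(1+sX_1)\qquad\text{for $s\in F$ with }\ \|sX_1\|<\min(1,h_3/\alpha).$$
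The triangle is {\it resonant} if $\mu$ is identically $1$. It is {\it reduced} if $k\notin\Z$ or $|b_1c_3-b_3c_1|=\alpha R_1R_3$. A twist $\chi$ is {\it adapted} to it if
$$\chi_i(1+u)=\psi(-a_iu)\qquad\text{for $|u|<h_i$ and $i=2,3$.}$$
Every triangle has adapted twists. The main result is the following.

\begin{theo}\label{main}
Assume (\ref{hyp}). If $n_3\geq3$, reduced resonant triangles exist. Choose any of them, replace the $V_i$ by any adapted twist, and put
$$\vv_0=v_1\otimes v_2\otimes\gam^mv_3,\qquad \vv_j=\mn(\pi^{-j})v_1\otimes v_2\otimes\ma(-c_1/c_3)\,\mn(\pi^{-j})v_3\quad(j\geq1).$$
\begin{itemize}
\item[(a)] If $4k<n_3-2$ and $k\in\Z$, then $\vv_{k+1}$ is a test vector when $q>2$. When $q=2$, twist further by $(\nu^{-1},1,\nu)$, for any $\nu$ of conductor $k+2$; then $\vv_{k+2}$ is a test vector.
\item[(b)] If $4k<n_3-2$ and $k\notin\Z$, then $\vv_{n_3/2-k}$ is a test vector.
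\item[(c)] If $4k\geq n_3-2$ and $n_3\not\equiv2\pmod4$, then $\vv_0$ is a test vector.
\item[(d)] If $4k\geq n_3-2$ and $n_3\equiv2\pmod4$, then $\vv_0$ is a test vector for more than half of the twists adapted to a $\KK$-conjugate of the triangle. If $n_3=2$, it is a test vector for more than half of the twists which keep the $V_i$ minimal.
\end{itemize}
In (d), twists are counted modulo unramified ones.
\end{theo}

A resonant triangle can be computed from the simple characters, one digit at a time.

\begin{theo}\label{algo}
Assume (\ref{hyp}) and $n_3\geq3$. Let $\X$ be a triangle which is not resonant. Then there is $y\in F^\times$, unique modulo $\pi y\OF$, such that $\mu(s)=\psi(-sy)$ on $y^{-1}\OF$. There are triangles $\X'$ such that $X'_2,X'_3$ have the characteristic polynomials of $X_2,X_3$ and
$$\det X'_1\equiv\det X_1+y\pmod{\pi y\OF}.$$
Replacing $\X$ by any such $\X'$, and repeating, one reaches a resonant triangle in fewer than $n_3/2$ steps.
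\end{theo}

Thus every triple with root number $1$ has, after an explicit twist, one explicit translate of the new vectors as a test vector, except in case (d). There we only know that most twists in an explicit finite family work, and we cannot name one. Some of them can fail (Remark \ref{echec}). We do not treat the root number $-1$.

The proofs use neither the logarithm nor the parametrization by admissible pairs. They therefore apply to $p=2$, including the exceptional representations, and to triples whose simple characters are arbitrarily closely related. They rest on a comparison formula for $\mu$ (Lemma \ref{comp}) and on a descent argument in the Kirillov models (Lemma \ref{descente}).

Theorem \ref{simple} overlaps with earlier work. Hu \cite{H} computed the local period when one conductor is large compared with the other two. Hu, Michel and Nelson \cite{HMN} used diagonal translates governed by correlations of Gauss sums when $V_3$ is unramified and the central characters are trivial. For three supercuspidal representations, the restriction to subgroups which are compact modulo the centre goes back to \cite{P}. The relation $X_1+X_2+X_3=0$ comes from the orbit method of Nelson and Venkatesh \cite{NV}. Hu and Nelson \cite{HN} used eigenvectors of simple characters in this way for toric periods, with $p$ odd. The use of Kirillov models for the present problem was suggested in \cite{DN1}.

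\section{Background on supercuspidal representations of $\GL(2)$.}

In this section $V$ is supercuspidal, with conductor $n$ and central character $\omega$. We put $U^0=\OF^\times$, $U^j=1+\pi^j\OF$ for $j\geq1$, $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\mn^-(s)=w^{-1}\mn(-s)w=\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$.

\subsection{Kirillov models and new vectors.}\label{kir}

We realize $V$ on $C_c^\infty(F^\times)$, with $(\mn(y)\phi)(t)=\psi(yt)\phi(t)$ and $(\ma(u)\phi)(t)=\phi(ut)$. A {\it shell} is a set $\{|t|=A\}$, and $\one_A$ is its characteristic function. The new vector of $V$ is $v=\one_{1/q}$, and that of $V\otimes\chi$ is $\chi^{-1}v$. For every character $\rho$ of $F^\times$ one has \cite[\S37]{BH}
\begin{equation}\label{w}
w(\rho\one_A)=\eps(V\otimes\rho^{-1})\,\omega\rho^{-1}\one_{A'},\qquad AA'=q^{\cond(V\otimes\rho^{-1})-2}.
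\end{equation}
If $V$ is minimal, then $\cond(V\otimes\rho)=\max(n,2\cond\rho)$ and $2\cond\omega\leq n$.

Suppose that $\omega$ is unitary. Then $|\eps(V)|=1$, and $\langle\phi,\phi'\rangle=\int\phi\overline{\phi'}\,d^\times t$ is $G$-invariant. The complex conjugate of $V$ is $V\otimes\omega^{-1}$. By uniqueness of the Kirillov model, the map $\phi^*(t)=\omega(t)\overline{\phi(-t)}$ therefore satisfies
\begin{equation}\label{conj}
(g\phi)^*=\omega(\det g)^{-1}g\phi^*.
\end{equation}

\subsection{Norms on matrices.}

Formula (\ref{norme}) defines a submultiplicative norm for every $\lambda\in q^{\Z/2}$. The $G$-conjugates of these norms correspond to the vertices and the midpoints of edges $P$ of the tree of $G$, the values of $\lambda$ giving the standard apartment. Put $\bar X=\tr X-X$. Then $\|\bar X\|=\|X\|$, and $\KK=\{g\in G:|\det g|=\|g\|^2\}$. For $h>0$, one has $\psi(\tr XY)=1$ for all $\|Y\|<h$ exactly when $\|X\|\leq1/h$.

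Let $V$ be minimal and $R=q^{n/2-1}$. Let $W_P$ be the space of vectors fixed by all $g$ with $\|g-1\|_P<1/R$.

\begin{lemma}\label{W}
The space $W_\lambda$ is spanned by the $\rho\one_{R/\lambda}$ with $2\cond\rho\leq n$; it is zero if $R/\lambda\notin q^\Z$. Moreover $wW_\lambda=W_{1/\lambda}$ and $V=\sum_PW_P$.
\end{lemma}

\begin{proof}
We use the Iwahori factorization. Invariance under the diagonal factor means that $\phi$ is a combination of functions $\rho\one_A$ with $2\cond\rho\leq n$. The upper factor imposes $A\leq R/\lambda$. By (\ref{w}), the lower factor imposes $R^2/A\leq R\lambda$. Finally $\sum W_P$ is non-zero and $G$-stable.
\end{proof}

Now let $\lambda\in\{1,q^{1/2}\}$. If $\lambda=1$, a matrix $X$ is called {\it minimal} when a scalar multiple of it is integral, with irreducible characteristic polynomial modulo $\pi$. If $\lambda=q^{1/2}$, it is called minimal when $X\in\KK$ and $\|X\|\notin q^\Z$. For a minimal $X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the algebra $F[X]$ is a field, $F[X]^\times\subset\KK$, and
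$$|b|/\lambda=\lambda|c|=\|X\|,\qquad\|u+u'X\|=\max(|u|,\|u'X\|)\quad(u,u'\in F).$$

\begin{lemma}\label{mat}
Let $X$ be minimal.
\begin{itemize}
\item[(i)] The distance from a matrix $Y$ to $F[X]$ is $\|[X,Y]\|/\|X\|$. It equals $\|Y\|$ if the first column of $Y$ is zero.
\item[(ii)] If $\tr Z=0$, then $\|Z\|=\max\bigl(|\det Z|^{1/2},|\tr XZ|/\|X\|\bigr)$.
\item[(iii)] If $X'=X+Z$ has the characteristic polynomial of $X$, then $\det Z=\tr XZ$. If $X'$ is also minimal, then $X'=gXg^{-1}$ with $g\in\KK$, $\|g\|=1$ and $\|g-1\|\leq\|Z\|/\|X\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The distance is clearly at least $\|[X,Y]\|/\|X\|$. Subtracting an element of $F[X]$, we may assume that the first column of $Y$ is zero. The first column of $[X,Y]$ is then $-c$ times the second column of $Y$, so $\|[X,Y]\|\geq\|X\|\|Y\|$.

(ii) Suppose that $|\det Z|<\|Z\|^2$. If $\lambda=1$, scale so that $\|Z\|=1$. Then $Z$ is nilpotent modulo $\pi$, and we conjugate so that its reduction is upper triangular. Now, for either value of $\lambda$, the norm of $Z$ is attained by a single entry, which is off the diagonal. Hence $|\tr XZ|=\|X\|\|Z\|$.

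(iii) Use $\det(X+Z)=\det X+\tr\bar XZ+\det Z$ and $\tr Z=0$. For the second claim take $g=\left(\begin{smallmatrix}1&(a'-a)/c\\0&c'/c\end{smallmatrix}\right)$, where $(a',c')$ is the first column of $X'$.
\end{proof}

\subsection{Simple characters.}\label{types}

Let $V$ be minimal with $n\geq3$. Take $\lambda=1$ or $q^{1/2}$ according as $n$ is even or odd, and put $W=W_\lambda$ and $h=R^{-1/2}$. For $\|X\|\leq R$, let $W[X]$ be the subspace of $W$ on which $1+Y$ acts by $\psi(\tr XY)$ whenever $\|Y\|<h$. It depends only on the {\it class} of $X$ modulo matrices of norm at most $R^{1/2}$, and $W$ is the direct sum of these spaces. Put $\XX=\{X:W[X]\neq0\}$. We need two facts from the classification of supercuspidal representations \cite[\S15]{BH}, both valid for all $p$.
\begin{itemize}
\item The elements of $\XX$ are minimal, and their classes form one orbit under $\KK$.
\item For $X\in\XX$, the group $H(X)=\{g(1+Y):g\in F[X],\ \|g-1\|<1,\ \|Y\|<h\}$ depends only on the class of $X$, and acts on $W[X]$ by a character $\theta_X$.
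\end{itemize}
Indeed $V$ is compactly induced from a cuspidal type $(J,\Lambda)$, and these facts are standard for ${\rm Ind}_J^\KK\Lambda\subset W$. This inclusion is an equality, since both sides have dimension $(q-1)q^{\lfloor n/2\rfloor-1}$.

Let $\phi\in W[X]$, with $X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\XX$. Applying $\ma(1+u)$, $\mn(y)$ and $\mn^-(s)$, we find
\begin{equation}\label{loc}
\begin{gathered}
\phi(t(1+u))=\psi(au)\phi(t)\quad\text{for }|u|<h,\\
{\rm supp}\,\phi\subset\{|t/c-1|\leq h\},\qquad{\rm supp}\,w\phi\subset\{|t/b+1|\leq h\}.
\end{gathered}
\end{equation}
If $\chi(1+u)=\psi(zu)$ for $|u|<h$, with $|z|\leq R$, then $V\otimes\chi$ is minimal, and its space $W[X+z]$ is the space $W[X]$ of $V$.

\section{Going down to the projective line.}

Except in the reductions of \S\ref{cas-simple} and in \S\ref{non-sc}, the three representations are from now on supercuspidal. After an unramified twist, the $\omega_i$ are then unitary.

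\subsection{The linear form $L$.}

The tensor product is $C_c^\infty((F^\times)^3)$. By invariance under the $\mn(y)$, the value $\ell(\phi)$ depends only on the restriction of $\phi$ to $t_1+t_2+t_3=0$. By invariance under the $\ma(u)$, there is then a linear form $L$ on $C_c^\infty(F\smallsetminus\{0,1\})$ such that
$$\ell(\phi)=L(\phi^\flat),\qquad\phi^\flat(x)=\int_{F^\times}\phi\bigl(t,(x-1)t,-xt\bigr)\,d^\times t,$$
where $\OF^\times$ has volume $1$. Put $\iota(x)=(-x,x-1)$. We regard a twist $\rho$ as the character $(\rho_3,\rho_2)$ of $(F^\times)^2$, and also as the function $\rho(x)=\rho(\iota(x))$. For $j\geq0$ let
$$S_j=\{x:|x|=q^{-j},\ |1-x|=1\}=\{x:1-x\in U^j\smallsetminus U^{j+1}\}.$$

Suppose that the $V_i$ are minimal and $n_1=n_2\geq n_3$. Call a twist {\it minimal} if $2\cond\rho_i\leq n_i$ for all $i$; an example is $\omega=(\omega_1,\omega_2,\omega_3)$. For $\rho$ minimal, invariance under $w$ and (\ref{w}) give
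\begin{equation}\label{EF}
L(\rho\one_{S_j})=E(\rho)\,L(\omega\rho^{-1}\one_{S_{j'}}),\qquad j+j'=2m,\qquad E(\rho)=\prod_i\eps(V_i\otimes\rho_i^{-1}).
\end{equation}

We say that $x$ and $x'$ are congruent modulo an open subgroup $A$ of $(F^\times)^2$ if $\iota(x')/\iota(x)\in A$. Note that
\begin{equation}\label{iota}
\iota(x(1+u))/\iota(x)=(1+u,\,1+\sigma(x)u),\qquad\sigma(x)=\frac{x}{x-1}.
\end{equation}

\begin{lemma}\label{descente}
Let $S,S'$ be compact open subsets of $F\smallsetminus\{0,1\}$, and let $A_0\subset\dots\subset A_N=(F^\times)^2$ be open subgroups. Assume that
\begin{itemize}
\item for each $i$, the congruences modulo $A_i$ and $A_{i+1}$ coincide on $S$ or on $S'$;
\item for each twist $\rho$ trivial on $A_0$, $L(\rho\one_S)=0$ if and only if $L(\omega\rho^{-1}\one_{S'})=0$.
\end{itemize}
If $L(\one_S)=0$, then $L$ kills every function on $S$ which is constant on congruence classes modulo $A_0$.
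\end{lemma}

\begin{proof}
On $S$, and on $S'$, the twists trivial on $A_i$ span the functions constant on classes modulo $A_i$. We show by descending induction that both quantities vanish for all $\rho$ trivial on $A_i$. This is clear for $i=N$. Let $\rho$ be trivial on $A_i$. By the first assumption, either $\rho|_S$ or $\rho^{-1}|_{S'}$ is a combination of twists trivial on $A_{i+1}$. So one of the two quantities vanishes, and hence both do.
\end{proof}

\subsection{The simple case.}\label{cas-simple}

Let us first check that only (\ref{hyp}) escapes Theorems \ref{DN} and \ref{simple}. If at most one $V_i$ is supercuspidal, Theorem \ref{DN} applies after a twist.

Suppose that only $V_1$ and $V_2$ are supercuspidal. Let $V_1$ have the smaller minimal conductor, and twist so that $V_1$ and $V_3$ are minimal. If Theorem \ref{DN} does not apply after a permutation, we are in case (iii).

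Suppose that all three are supercuspidal. Order them by decreasing minimal conductor, and twist so that $V_2$ and $V_3$ are minimal. Either $n_1>n_2$, which is case (i), or $n_1=n_2$ and $V_1$ is minimal, which is case (ii) or (\ref{hyp}).

\subsubsection{Proof of Theorem \ref{simple} when $V_3$ is supercuspidal.}

Put $\phi=v_1\otimes v_2\otimes\gam^jv_3$. The form $\phi'\mapsto\int_{G/F^\times}\langle g\phi',\phi\rangle dg$ is invariant. So it suffices to prove the non-vanishing of
$$I=\int_{G/F^\times}\langle g\phi,\phi\rangle\,dg=\iiint\bigl\langle\ma(u)w^{-1}\mn(-s)w\phi,\ \mn(-y)\phi\bigr\rangle\,|u|^{-1}d^\times u\,dy\,ds.$$
Write $\mn(-y)\phi=\sum_\rho G_\rho(y)\rho\phi$ and $\mn(-s)w\phi=\sum_\rho G'_\rho(s)\rho^{-1}w\phi$, where $\rho$ runs over triples of characters trivial on $\pi$. By (\ref{w}), $w^{-1}(\rho^{-1}w\phi)$ is a multiple of $\rho$ on a product of shells. So only terms with the same $\rho$ pair non-trivially, and the integral over $u$ keeps only those with $\rho_1\rho_2\rho_3=1$.

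Say that $t\mapsto\psi(yt)$ has level $l$ on a shell where $|yt|=q^{l-1}$. It is a combination of characters of conductor exactly $l$ if $l\geq2$, and of conductor at most $\max(l,0)$ otherwise.

In case (i), we have $|t_1|=|t_2|>|t_3|$ on the support of $\phi$, and $|t_1|=|t_3|>|t_2|$ on that of $w\phi$. Hence $G_\rho\neq0$ forces $\rho_3=1$ or $\cond\rho_3<\cond\rho_2$, while $G'_\rho\neq0$ forces $\rho_2=1$ or $\cond\rho_2<\cond\rho_3$. Only $\rho=1$ contributes. The integrals of $G_1$ and $G'_1$ are positive, because both supports meet $t_1+t_2+t_3=0$. So $I>0$.

In case (ii), the levels are $(l,l,l-j)$ and $(l',l',l'-j')$, with $j'=2m-j>j$. Suppose that $\rho$ contributes and $\rho_3\neq1$. Then $l'\geq j'+1\geq2$, so $l=\cond\rho_1=l'$. This gives $l-j\geq2$ and $\cond\rho_3=l-j>l'-j'$, a contradiction. So $\rho=(\nu^{-1},\nu,1)$ with $\cond\nu\leq j+1\leq n_1/2$, and then $w^{-1}(\rho^{-1}w\phi)=e(\nu)^{-1}\rho\phi$.

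Up to positive constants, the integrals of $\overline{G_\rho}$ and $G'_\rho$ are the means of $\nu(x-1)$ over $S_j$ and $S_{j'}$. The second mean is $\nu(-1)$. Hence $I$ is a positive multiple of
$$\sum_{\cond\nu\leq j+1}e(\nu)^{-1}M(\nu),$$
where $M(\nu)$ is the mean of $\nu$ over $U^j\smallsetminus U^{j+1}$. This set is not empty, since by definition of $j_0$ some $\nu$ of conductor $j+1$ has $e(\nu)\neq1$. Now $\sum M(\nu)=0$, and $M(\nu)$ is a negative constant for $\cond\nu=j+1$. So $I$ is a positive multiple of $\sum_{\cond\nu=j+1}(1-e(\nu)^{-1})$. As $|e(\nu)|=1$, this sum has positive real part. \hfill$\Box$

\subsubsection{Proof of Theorem \ref{simple} when $V_3$ is not supercuspidal.}\label{non-sc}

For $i\geq0$, and for $\nu$ trivial on $\pi$ with $2\cond\nu\leq n_1$, put $L_i(\nu)=\ell(\nu^{-1}v_1\otimes\nu v_2\otimes\gam^iv_3)$ and $L_i=L_i(1)$. Let $f_i$ be the restriction of $v_1\otimes v_2$ to $-t_2/t_1\in U^i$. Averaging over $\mn(\pi^{-i}\OF)$, which fixes $\gam^iv_3$, gives
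\begin{equation}\label{Li}
L_i(\nu)=\nu(-1)L_i\ \text{ if }\cond\nu\leq i,\qquad L_i=\ell(f_j\otimes\gam^iv_3)\ \text{ if }i\geq j.
\end{equation}
Let $i\leq m$ and $i'=2m-i$, so that $i'\geq\lfloor n_1/2\rfloor$. The element $\gam^{n_1}w$ sends $\gam^iv_3$ to a multiple of $\gam^{i'}v_3$, and $\omega_1\omega_2$ is unramified. By (\ref{w}) and (\ref{Li}),
$$L_i(\nu)=C\,e(\nu)L_{i'}(\omega_2\nu^{-1})=C'e(\nu)\nu(-1)L_{i'},$$
with $C,C'$ non-zero and independent of $\nu$. Thus $L_i\neq0$ if and only if $L_{i'}\neq0$. In that case $e(\nu)=1$ for $\cond\nu\leq i$, so $i\leq j$. It is therefore enough to show that $L_i\neq0$ for some $i$ with $j\leq i\leq2m-j$.

The vector $f_j$ is a multiple of $\sum_{\cond\nu\leq j}\nu(-1)\,\nu^{-1}v_1\otimes\nu v_2$. As $j\leq j_0$, formula (\ref{w}) shows that $\gam^{n_1}wf_j$ has the same support as $f_j$. So $f_j$ is fixed by $\mn(\pi^{-j}\OF)$, by $\mn^-(\pi^{n_1-j}\OF)$ and by the diagonal units. By Casselman \cite{C}, the vectors of $V_3$ fixed by the compact group they generate are spanned by the $\gam^iv_3$ with $j\leq i\leq2m-j$. By (\ref{Li}), it remains to see that $\ell(f_j\otimes\bullet)\neq0$.

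Embed $\widetilde{V_3}$ in a representation induced from an unramified character of the Borel subgroup. Compose the map $V_1\otimes V_2\to\widetilde{V_3}$ given by $\ell$ with evaluation at $1$. The result is a non-zero form, invariant under the $\mn(y)$, which transforms under the $\ma(u)$ by an unramified character. It is thus a non-zero multiple of $f\mapsto\int f(t,-t)|t|^zd^\times t$ for some $z\in\C$, and it does not vanish on $f_j$. \hfill$\Box$

\subsection{The other case.}

\begin{lemma}\label{central}
Assume (\ref{hyp}). Then $m\in\Z$, and $\ell$ is non-zero on $W_{1,\lambda}\otimes W_{2,\lambda}\otimes W_{3,\lambda}$, where $\lambda$ is $1$ or $q^{1/2}$ according as $n_3$ is even or odd.
\end{lemma}

\begin{proof}
By Lemma \ref{W}, $\ell$ is non-zero on some $W_{1,P_1}\otimes W_{2,P_2}\otimes W_{3,P_3}$. It suffices to show that $P_1=P_2=P_3$.

Suppose that the $P_i$ are not in one apartment. We may assume that they lie in three different directions from the vertex $\lambda=1$, at distances $l_i>0$. Write $\max R_iq^{l_i}=q^s$; then $s$ is a positive integer. In an integral basis where $P_i$ is $\lambda=q^{l_i}$, the group $1+\pi^sM_2(\OF)$ acts on $W_{i,P_i}$ through its lower left entry modulo $\pi^{s+1}$. This action is trivial if $R_iq^{l_i}<q^s$. Otherwise it has no fixed vector, since $wW_{i,P_i}$ is supported on $|t|=q^s$.

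So the eigencharacters are of the form $1+\pi^sY\mapsto\psi(\tr N_iY)$, where $N_i\in M_2(\OF/\pi\OF)$ lies on the line of nilpotent matrices attached to the direction of $P_i$, and the $N_i$ are not all zero. Three distinct lines of nilpotent matrices are linearly independent. But the invariance of $\ell$ requires $N_1+N_2+N_3=0$, a contradiction.

We may thus assume that the $P_i$ are points $\lambda_i$ of the standard apartment. Since $\ell$ is supported on $t_1+t_2+t_3=0$, the maximum of the $R_i/\lambda_i$ is attained twice. Applying $w$, so is that of the $R_i\lambda_i$. If $\lambda_1<\lambda_2$, this gives $R_3/\lambda_3=R_1/\lambda_1$ and $R_3\lambda_3=R_1\lambda_2$, hence $R_3>R_1$, which is false. By symmetry $\lambda_1=\lambda_2$. Therefore $L(\rho\one_{S_j})\neq0$ for a minimal twist $\rho$ and an integer $0\leq j\leq2m$, and $j=m$ exactly when $P_3=P_1$.

Suppose that $j\neq m$. By (\ref{EF}) we may assume $j<m<j'$. We apply Lemma \ref{descente} to $S_j$, $S_{j'}$ and groups $U^r\times U^{r'}$. By (\ref{iota}), congruence modulo such a group on $S_j$ is congruence modulo $U^{\max(r,r'-j)}$. Start from $(r,r')=(\lfloor n_3/2\rfloor,\lfloor n_1/2\rfloor)$, for which $j\leq r'-r\leq j'$. If $r'-r>j$, lower $r'$ by one; this does not affect $S_{j'}$. If $r'-r=j$ and $r>0$, lower $r$ by one; this does not affect $S_j$. We end at $(0,j)$, where all points of $S_j$ are congruent, and pass to $(F^\times)^2$. The lemma gives $L(\one_{S_j})\neq0$.

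Now take $\rho=(\nu^{-1},\nu,1)$ with $\cond\nu\leq j+1\leq\min(j',j_0)$. By (\ref{EF}), $L(\nu(1-x)\one_{S_j})=L(\one_{S_j})$. The sum of the left side over the characters $\nu$ of $\OF^\times/U^{j+1}$ is zero, a contradiction.
\end{proof}

\section{Going up from triangles to test vectors.}

We assume (\ref{hyp}) and, except in \S\ref{fini}, that $n_3\geq3$. Put $W[\X]=W_1[X_1]\otimes W_2[X_2]\otimes W_3[X_3]$, and call $\X$ {\it active} if $\ell$ is non-zero on $W[\X]$. Active triples exist by Lemma \ref{central}. We will often use
$$R_3/R_1=q^{-m},\qquad h_3R_3/R_1\leq h_1\leq h_3<1.$$

\subsection{From simple characters to resonant triangles.}

Let $\X$ be a triangle. By Lemma \ref{mat}(i), $X_1$ is at distance $\alpha R_1$ from $F[X_3]$ and $\alpha R_3$ from $F[X_2]$. So $1+sX_1$ lies in all three groups $H(X_i)$ when $\|sX_1\|<\min(1,h_3/\alpha)$. Thus $\mu$ is well defined, and active triangles are resonant.

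\begin{lemma}\label{comp}
Let $\X,\X'$ be triangles such that $X'_2,X'_3$ have the characteristic polynomials of $X_2,X_3$. Put
$$y=\det X'_1-\det X_1,\qquad\beta=|y|/(R_1R_3),\qquad\eta=\max(\alpha,\beta^{1/2}).$$
\begin{itemize}
\item[(i)] We have $\beta\leq1$, and $\mu'(s)=\mu(s)\psi(sy)$ for $\|sX_1\|<\min(1,h_3/\eta)$.
\item[(ii)] If $\beta\leq h_3\max(\alpha,h_3)$, the triples of classes of $\X$ and $\X'$ are conjugate under $\KK$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrices $X_1,X'_1$ have the same trace. Their classes are conjugate, so $|y|\leq R_1^{3/2}$. Hence $Y=\left(\begin{smallmatrix}0&-y/c_1\\0&0\end{smallmatrix}\right)$ has norm $\beta R_3\leq R_1^{1/2}$, and $X_1+Y$ has the characteristic polynomial of $X'_1$. By Lemma \ref{mat}(iii) we may conjugate $\X'$ so that $X'_1=X_1+Y$, which is in the class of $X_1$.

Put $Z_i=X'_i-X_i$ for $i=2,3$, so that $Y+Z_2+Z_3=0$. The equality $\det(X'_1+X'_3)=\det(X_1+X_3)$ reads
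$$\tr X_1Z_3=y+\tr\bar YX'_3.$$
It gives $\beta\leq1$ and $|\tr X_1Z_3|\leq|y|$. Write $X_3=u+u'X_1+X^\perp$, with $|u'|\leq R_3/R_1$ and $\|X^\perp\|=\alpha R_3$. Then
$$|\det Z_3|=|\tr X_3Z_3|\leq\max(\beta R_3^2,\ \alpha R_3\|Z_3\|).$$
By Lemma \ref{mat}(ii), $\|Z_3\|\leq\eta R_3$. Hence also $\|Z_2\|\leq\eta R_3$, and the angle of $\X'$ is at most $\eta$.

(i) Put $g=1+sX_1$ and $r=\|sX_1\|$. Since $\|sY\|<h_1$ and $\sum X'_i=0$, we have $\mu'(s)=\prod\theta_{i,X'_i}(g)$. For $i=2,3$ write $X'_i=g_iX_ig_i^{-1}$ as in Lemma \ref{mat}(iii), and put $D=g_i^{-1}X_1g_i-X_1$. Then $\|D\|\leq\eta R_1R_3/R_i$, so $\|sD\|<h_i$ and
$$\theta_{i,X'_i}(g)=\theta_{i,X_i}(g+sD)=\theta_{i,X_i}(g)\,\psi(s\tr X_ig^{-1}D).$$
The factor $g^{-1}$ can be dropped. Indeed $X_i$ is at distance $\alpha R_3$ from $F[X_1]$, so $X_i(g^{-1}-1)=u+u'X_1+X^\perp$ with $|u'|\leq rR_i/R_1$ and $\|X^\perp\|\leq r\alpha R_3$. As $\tr D=0$ and $\tr X_1D=\det D$, we get
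$$|s\tr X_i(g^{-1}-1)D|\leq r^2\eta^2R_3^2/R_i<1.$$
Finally $\tr X_iD=\tr X_1Z_i$, and $\tr X_1(Z_2+Z_3)=-\tr X_1Y=y$.

(ii) If $\alpha\leq h_3$, then $\eta\leq h_3$, so $\|Z_i\|\leq R_3^{1/2}$ and the classes agree. Suppose that $\alpha>h_3$. Then $C=[X_3,X'_1]$ has norm $\alpha R_1R_3$. Choose a matrix unit $B$ with $|\tr CB|=\|C\|\|B\|$, and put $X''_3=(1+zB)X_3(1+zB)^{-1}$. Then
$$\tr X'_1(X''_3-X_3)=z\tr CB+\sum_{i\geq2}\kappa_iz^i,\qquad|\kappa_i|\leq R_1R_3\|B\|^i.$$
Since $|\tr X'_1Z_3|\leq|y|\leq h_3\|C\|$ and $h_3<\alpha$, Hensel's lemma gives $z$ with $\|zB\|\leq h_3$ and $\tr X'_1X''_3=\tr X'_1X'_3$. The triangle $(X'_1,-X'_1-X''_3,X''_3)$ has the same classes as $\X$.

The commutator of $X'_1$ and $X''_3$ has norm $\|C\|\neq0$ and $F[X'_1]$ is a field, so these two matrices generate $M_2(F)$. Such a pair is determined up to conjugacy by its two characteristic polynomials and the trace of its product. So it is conjugate to $(X'_1,X'_3)$, by an element of $F[X'_1]^\times\subset\KK$.
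\end{proof}

\begin{lemma}\label{orbite}
A triangle is active if and only if it is resonant. The active triples of classes form one $\KK$-orbit, which contains a reduced triangle.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{orbite} and of Theorem \ref{algo}]
An active triple satisfies $\|X_1+X_2+X_3\|\leq R_1^{1/2}$, by invariance of $\ell$. So its classes are represented by a triangle, in which $X_2$ and $X_3$ can be chosen freely in their classes.

Let $\X$ be any triangle. Every active triple of classes is then represented by a triangle $\X'$ as in Lemma \ref{comp}, and $\mu'=1$. If $\beta\leq h_3\max(\alpha,h_3)$, the classes of $\X$ are conjugate to those of $\X'$, so $\X$ is active. Otherwise, for $s\in y^{-1}\OF$ we have
$$\|sX_1\|\leq h_3^2/\beta<\min(1,h_3/\eta).$$
So $\mu(s)=\psi(-sy)$ on $y^{-1}\OF$, and $\X$ is not resonant. This proves the first two claims of the lemma.

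The last identity determines $y$ modulo $\pi y\OF$, and $\X'$ itself satisfies the congruence of Theorem \ref{algo}. Keeping $\X'$ fixed, each step of that theorem divides $\beta$ by at least $q$. Since $\beta\leq1$ at the start, and the process has stopped once $\beta\leq h_3^2=q^{1-n_3/2}$, Theorem \ref{algo} follows.

Finally $b_1c_3-b_3c_1$ is the upper left entry of the traceless matrix $[X_1,X_3]$. If $\lambda=q^{1/2}$ and $k\in\Z$, this entry attains the norm. If $\lambda=1$, it does so after a conjugation, because idempotents of rank one span $M_2(\OF/\pi\OF)$.
\end{proof}

\begin{rem}
Let $\tau_i,\delta_i$ be the trace and determinant of an element of $\XX_i$, with $\sum\tau_i=0$. The triangles with these invariants correspond to the solutions of
$$\sum a_i=\sum c_i=\sum(a_i^2-\tau_ia_i+\delta_i)/c_i=0,\qquad|a_i|\leq R_i=\lambda|c_i|.$$
So each step of Theorem \ref{algo} amounts to choosing a point on a conic.
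\end{rem}

\subsection{From resonant triangles to $L$.}

For a triangle $\X$ put
$$x(\X)=-c_3/c_1\in S_m,\qquad\xi(\X)=a_3-a_2c_3/c_2.$$
Write $\xi\equiv\xi'$ if $|\xi-\xi'|\leq R_3^{1/2}$. For $z\in S_m$ and $|\xi|\leq R_3$, let $D(z)=\{z':|z'/z-1|\leq h_3\}$. Let $\PP(z,\xi)$ be the space of functions $f$ supported in $D(z)$ such that $f(z'(1+u))=\psi(\xi u)f(z')$ for $|u|<h_3$. These spaces together span the functions on $S_m$ which are invariant under $U^{\lfloor n_3/2\rfloor}$.

\begin{lemma}\label{paquet}
Let $\X$ be resonant. Then $L$ is non-zero on $\PP(z,\xi)$ if and only if some $\KK$-conjugate $\X'$ of $\X$ has $x(\X')\in D(z)$ and $\xi(\X')\equiv\xi$.
\end{lemma}

\begin{proof}
Let $\phi\in W[\X']$ with $\ell(\phi)\neq0$. By (\ref{loc}), $\phi^\flat$ is supported in $D(x(\X'))$. Multiplying its argument by $1+u$, with $|u|<h_3$, multiplies $t_3$ by $1+u$ and $t_2$ by $1-ut_3/t_2$. This multiplies $\phi$ by $\psi(u(a'_3-a'_2t_3/t_2))$, which equals $\psi(u\xi(\X'))$ on the support of $\phi$. So $\phi^\flat\in\PP(x(\X'),\xi(\X'))$.

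Conversely, let $f\in\PP(z,\xi)$. Put $\phi(t)=f(-t_3/t_1)$ on the product of the shells $|t_i|=R_i/\lambda$. Then $\phi\in W_1\otimes W_2\otimes W_3$ and $\phi^\flat=f$. By (\ref{loc}), the component of $\phi$ in $W[\X']$ is zero unless $x(\X')\in D(z)$, $|a'_2|\leq R_2^{1/2}$ and $a'_3\equiv\xi$. These conditions imply $\xi(\X')\equiv\xi$, and Lemma \ref{orbite} concludes.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

Let $\X$ be a reduced resonant triangle. An adapted twist, which we may take unitary, replaces $X_i$ by $X_i-a_i$. It changes neither $b_i$, $c_i$ nor $\alpha$, and the triangle stays active. So we assume $a_1=a_2=a_3=0$. Put
$$x=x(\X),\qquad\kappa=c_3/c_2,\qquad Z=X_3-\kappa X_2.$$
By Lemma \ref{paquet}, $L$ is non-zero on $\PP(x,0)$. The matrices $Z$ and $X_3+xX_1$ have first column zero, so both have norm $\alpha R_3$ by Lemma \ref{mat}(i).

Let $\X'$ be a $\KK$-conjugate of $\X$, and let $Z'$ be the corresponding conjugate of $Z$. From $x=\kappa/(1+\kappa)$ and $Z'=X'_3-\kappa X'_2$ we obtain
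\begin{equation}\label{Z}
|x(\X')/x-1|=\lambda|Z'_{21}|/R_3\leq\alpha,\qquad\text{and}\qquad\xi(\X')\equiv Z'_{11}\ \text{ if }x(\X')\in D(x).
\end{equation}
Also $\vv_0^\flat=\one_{S_m}$. For $j\geq1$ and $z\in S_m$, the value $\vv_j^\flat(z)$ is the mean of $\psi(\pi^{-j}t(1-z/x))$ over $|t|=1/q$. Hence
\begin{equation}\label{vj}
(q-1)\,\vv_j^\flat=q\,\one_{xU^j}-\one_{xU^{j-1}\cap S_m}.
\end{equation}
The condition $4k<n_3-2$ means $\alpha>h_3$.

\subsubsection{The case where $\alpha>h_3$ and $k$ is an integer.}

Put $x'=-b_3/b_1\in S_m$. As $\X$ is reduced, $|x'/x-1|=\alpha$. So the discs $S=xU^{k+1}$ and $S'=x'U^{k+1}$ are disjoint. Note that $D(x)\subset S$. We first prove $L(\one_S)\neq0$ by means of Lemma \ref{descente}.

\medskip\noindent{\it The chain of subgroups.} Put $\sigma=\sigma(x)$ and $\sigma'=\sigma(x')$, so that $|\sigma|=q^{-m}$ and $|\sigma-\sigma'|=q^{-m-k}$. For $l,l'\geq k+1$ with $|l-l'|\leq1$, let
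$$A_{l,l'}=\{(1+u+u',\,1+\sigma u+\sigma'u'):u\in\pi^l\OF,\ u'\in\pi^{l'}\OF\}.$$
The underlying lattice contains $\pi^{r+k}\OF\times\pi^{r+k+m}\OF$, where $r=\max(l,l')$. It is therefore stable under multiplication, and $A_{l,l'}$ is a group.

For $z\in S$ we have $\sigma(z)\in\sigma+\pi\OF(\sigma'-\sigma)$. By (\ref{iota}), congruence modulo $A_{l,l'}$ on $S$ is congruence modulo $U^l$. Likewise, on $S'$ it is congruence modulo $U^{l'}$. Let $N$ be the least integer with $q^{-N}<h_3$. The chain
$$A_{N,N}\subset A_{N,N-1}\subset A_{N-1,N-1}\subset\dots\subset A_{k+1,k+1}\subset(F^\times)^2$$
satisfies the first assumption of Lemma \ref{descente}.

\medskip\noindent{\it The functional equation.} Let $\rho$ be trivial on $A_{N,N}$. We claim that
\begin{equation}\label{EF2}
L(\rho\one_S)=E(\rho)\,L(\omega\rho^{-1}\one_{S'}).
\end{equation}
Since $q^{N+k-1}<h_3^{-2}=R_3$, we have $N+k<n_3/2$, so $\rho$ is minimal. Write $\rho_i(1+u)=\psi(z_iu)$ for $|u|<h_i$, with $\sum z_i=0$. Triviality on $A_{N,N}$ gives $z_3+\sigma z_2\equiv0\equiv z_3+\sigma'z_2$. Hence
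$$|z_i|\leq R_ih_3/\alpha<R_i,\qquad|z_3+xz_1|=|z_3+\sigma z_2|<\alpha R_3.$$
The matrix $X_3^{-1}+(xX_1)^{-1}$ has norm $\alpha/R_3$. Therefore
$$z_3X_3^{-1}-z_1X_1^{-1}=z_3\bigl(X_3^{-1}+(xX_1)^{-1}\bigr)-(z_3+xz_1)(xX_1)^{-1}$$
has norm less than $\alpha$. Since $\det X_3/\det X_1=xx'$, it follows that
$$\det(X_3-z_3)/\det(X_1-z_1)\in xx'U^{k+1}.$$

Let $\phi$ be the function $\rho_1(t_1)\rho_2(t_2)\rho_3(t_3)$ on the product of the shells $|t_i|=R_i/\lambda$. By (\ref{loc}) it is a sum of components in spaces $W[\X'']$, where $X''_i\in\XX_i$ can be chosen with $a''_i=z_i$. Then $-b''_ic''_i=\det(X''_i-z_i)$, and this equals $\det(X_i-z_i)$ up to a relative error at most $h_i<\alpha$. So
$$(c''_3/c''_1)(b''_3/b''_1)\in xx'U^{k+1}.$$
By (\ref{loc}), the ratio $t_3/t_1$ lies in $(c''_3/c''_1)U^{k+1}$ on the support of such a component, and in $(b''_3/b''_1)U^{k+1}$ on the support of its image under $w$. Consequently
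$$w\bigl(\one_S(-t_3/t_1)\,\phi\bigr)=\one_{S'}(-t_3/t_1)\,w\phi,$$
which gives (\ref{EF2}). As $L$ is non-zero on $\PP(x,0)$, Lemma \ref{descente} now yields $L(\one_S)\neq0$.

If $q=2$, the further twist multiplies the right side of (\ref{vj}), for $j=k+2$, by a constant times $\nu^{-1}$. The result is a non-zero multiple of $\one_S$, and we are done. For $q>2$ we need two more facts.

\medskip\noindent{\it The disc $S'$.} By (\ref{conj}), $\phi\mapsto\phi^*$ is an antilinear involution of the tensor product which commutes with $G$. By uniqueness of $\ell$, we have $|\ell(\phi^*)|=|\ell(\phi)|$. Together with (\ref{EF2}) this gives
$$|L(\one_{S'})|=|L(\omega\one_{S'})|=|L(\one_S)|.$$

\noindent{\it The other discs.} Let $\X'$ be a conjugate of $\X$ with $\xi=\xi(\X')\equiv0$, and put $z=x(\X')$. We show that $z\in S\cup S'$. Conjugating by $\mn(-a'_2/c'_2)$, we may assume $(a'_1,a'_2,a'_3)=(-\xi,0,\xi)$. Put $\tau_i=\tr X_i$ and $\delta_i=\det X_i$. The relation $\sum b'_i=0$ becomes
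$$\frac{\delta_1z^2+(\delta_2-\delta_1-\delta_3)z+\delta_3}{1-z}=\xi(\tau_3+z\tau_1)-\xi^2(1-z).$$
Since $\delta_i=-b_ic_i$, the numerator on the left is $\delta_1(z-x)(z-x')$. By (\ref{Z}) and $\|X_3+xX_1\|=\alpha R_3$, we have $|\tau_3+z\tau_1|\leq\alpha R_3$. So the right side has absolute value less than $\alpha^2R_3^2=|\delta_1||x-x'|^2$. Hence $z\in S\cup S'$.

By Lemma \ref{paquet}, $L(\one_{D(z)})=0$ for all other $z\in S_m$. Now (\ref{vj}) gives
$$(q-1)\,\ell(\vv_{k+1})=(q-1)L(\one_S)-L(\one_{S'})\neq0.$$
This proves (a).

\subsubsection{The case where $\alpha>h_3$ and $k$ is not an integer.}

Here $\lambda=q^{1/2}$ and $h_3\notin q^\Z$. So $\PP(x,\xi)$ is the line spanned by the function $f_\xi(x(1+u))=\psi(\xi u)$ on $D(x)$. Put $j=n_3/2-k$ and $Z=\left(\begin{smallmatrix}0&\zeta'\\0&\zeta\end{smallmatrix}\right)$. As $\|Z\|=q^{j-1}$, we have $|\zeta|=q^{j-1}>|\zeta'|/\lambda$, and $\zeta\not\equiv0$.

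The matrix $C=[X_1,X_3]$ satisfies $\tr C=\tr X_iC=0$. By Lemma \ref{mat}(ii) it lies in $\KK$, and $CX_iC^{-1}=\bar X_i$. Since $\|C\|\notin q^\Z$, every element of $\KK$ has the form $b\,\mn^-(s)$ or $b\,\mn^-(s)C$, with $b\in\KK$ upper triangular and $s\in\pi\OF$. Conjugation by $b$ changes neither $x(\X')$ nor $\xi(\X')$. The conjugates of $Z$ and of $\bar Z$ by $\mn^-(s)$ have first columns
$$-s\begin{pmatrix}\zeta'\\ \zeta+s\zeta'\end{pmatrix}\qquad\text{and}\qquad(\zeta+s\zeta')\begin{pmatrix}1\\s\end{pmatrix}.$$
In both cases $|Z'_{21}|=|s\zeta|$. If $x(\X')\in D(x)$, then (\ref{Z}) gives $|s\zeta'|\leq\lambda|s\zeta|\leq R_3^{1/2}$, so $\xi(\X')\equiv0$ or $\xi(\X')\equiv\zeta$. Both occur, for $s=0$. By Lemma \ref{paquet}, $L(f_\xi)\neq0$ exactly when $\xi\equiv0$ or $\xi\equiv\zeta$.

We have $xU^{j-1}\subset D(x)$, since $q^{1-j}<h_3$. By (\ref{vj}) and Fourier inversion, $\vv_j^\flat$ is a non-zero multiple of the sum of the $f_\xi$ over the classes with $|\xi|=q^{j-1}$. So $\ell(\vv_j)$ is a non-zero multiple of $L(f_\zeta)$. This proves (b).

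\subsubsection{The case where $\alpha\leq h_3$ and $n_3\not\equiv2\pmod4$.}

When $\alpha\leq h_3$, formula (\ref{Z}) and Lemma \ref{paquet} show that $\PP(x,0)$ is the only one of our spaces on which $L$ is non-zero. If $n_3\not\equiv2\pmod4$, then $h_3\notin q^\Z$, and this space is spanned by $\one_{D(x)}$. Hence $\ell(\vv_0)=L(\one_{D(x)})\neq0$. This proves (c).

\subsubsection{The remaining case.}\label{fini}

Write $n_3=4i+2$. If $i\geq1$, put $D=D(x)=xU^i$. If $i=0$, put $D=S_m$ and let $x$ be any point of $D$. Let $\mathcal T$ be the group of minimal twists which are constant on the cosets of $U^{i+1}$ in $D$.

This is the family of twists in (d). If $i=0$, it consists of all minimal twists. If $i\geq1$, attach $z_2,z_3$ to a minimal twist $\rho$ as above. Then $\rho\in\mathcal T$ if and only if $z_3-\kappa z_2\equiv0$. This holds if $\rho$ is adapted to a conjugate $\X'$, because $Z'_{11}\equiv0$. Conversely, if it holds, $\rho$ is adapted to the conjugate of $\X$ by $\mn(-z_2/c_2)$.

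Put $K(z)=L(\one_{zU^{i+1}})$ for $z\in D/U^{i+1}$. This function is not zero, by Lemma \ref{paquet} if $i\geq1$ and by Lemma \ref{central} if $i=0$. For $\rho\in\mathcal T$, the value $\ell(\vv_0)$ for the twist $\rho^{-1}$ is a non-zero multiple of
$$M(\rho)=L(\rho\one_{S_m})=\sum_{z\in D/U^{i+1}}K(z)\rho(z).$$
By (\ref{iota}), the annihilator of $\mathcal T$ is contained in the group
$$A=\{(1+u,1+u'):u\in\pi^{i+1}\OF,\ u'-\sigma(x)u\in\pi^{m+2i+1}\OF\}.$$

We check that $\iota(D)$ is a Sidon set modulo $A$, as is classical for $i=m=0$. Let $z_1,\dots,z_4\in D$ satisfy $\iota(z_3)\iota(z_4)=(1+u,1+u')\,\iota(z_1)\iota(z_2)$ with $(1+u,1+u')\in A$. Put $Q(z)=(z-z_1)(z-z_2)$. The polynomial $(z-z_3)(z-z_4)-Q(z)$ has degree at most one, and takes the values $uQ(0)$ at $0$ and $u'Q(1)$ at $1$. Evaluating it at $z_3$ gives
$$-Q(z_3)=z_3\,Q(1)\Bigl(u'-u\,\frac{\sigma(z_1)\sigma(z_2)}{\sigma(z_3)}\Bigr)\in\pi^{2m+2i+1}\OF.$$
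So $z_3$ is congruent to $z_1$ or to $z_2$ modulo $U^{i+1}$. As $z_3z_4\in z_1z_2U^{i+1}$, the two unordered pairs agree modulo $U^{i+1}$.

By orthogonality of characters, the means of $|M|^2$ and $|M|^4$ over $\mathcal T$, taken modulo unramified twists, are
$$\sum|K|^2\qquad\text{and}\qquad2\Bigl(\sum|K|^2\Bigr)^2-\sum|K|^4.$$
By the Cauchy--Schwarz inequality, $M(\rho)\neq0$ for more than half of the $\rho$. This proves (d), and with it Theorem \ref{main}. \hfill$\Box$

\begin{rem}\label{echec}
Let $\nu$ run over one extension to $F^\times$ of each character of $U^i/U^{i+1}$. By Fourier inversion, one of these at most $q$ twists $(\nu^{-1},1,\nu)$ already works.

On the other hand, ``more than half'' cannot be replaced by ``all''. Take $q=7$, and let $V_1=V_2=V_3$ have conductor $2$ and trivial central character, and come from a character of order $4$ of $\mathbb F_{49}^\times/\mathbb F_7^\times$. The character table of ${\rm PGL}_2(\mathbb F_7)$ shows that $\ell$ exists, and that the Atkin--Lehner involution acts on $v_i$ by $-1$. So $\ell(v_1\otimes v_2\otimes v_3)=0$, by the obstruction pointed out in \cite[\S1.3]{DN2}.
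\end{rem}

\end{document}
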